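# Sharp magnetic Lifshits tails for amorphous solids in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading low-energy fall-off of the integrated density of states $N$ for a particle subject to a constant magnetic field and repulsive Poissonian impurities of concentration $\varrho$. For three dimensions, field strength $B$ and short-ranged impurities we prove
$$\log N(B/2+E)\sim-\frac{2\pi^2\varrho}{B}\,\frac{|\log E|}{\sqrt{2E}}\qquad(E\downarrow0),$$
as conjectured by Leschke and Warzel. We also prove their conjecture for impurities with Gaussian decay. Both results extend to every dimension $d\ge3$ and every non-zero constant field. If the field has a kernel, as it does for $d=3$, we also find the tail, including its constant, for algebraic decay with any exponent $\alpha\ge d+2$. Finally, we disprove the zero-field formula for $\alpha=d+2$ conjectured in the survey of Leschke, Müller and Warzel.

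## 1. Introduction

The survey [LMW02] presents sharp Lifshits tails for repulsive Poissonian potentials in two settings: zero field in any dimension, and a constant field in two dimensions. For three dimensions with a field and short-ranged impurities it gives only the Lifshits exponent. The present paper supplies the sharp tail.

### 1.1. Motivation and model

An amorphous solid is modelled by the operator
$$H(A,V)=\tfrac12(i\nabla+A)^2+V,\qquad V(y)=\sum_pU(y-p),$$
on $L^2(\mathbb R^d)$. The sum runs over a Poisson process of concentration $\varrho>0$. As in [LMW02, Def. 1.4], $U\ge0$ is strictly positive on some non-empty open set, and its $L^q$-norms over the unit lattice cubes are summable ($q=2$ if $d\le3$, some $q>d/2$ otherwise). In particular, $U\in L^1$.

The magnetic field is constant and has rank $2n$. After a rotation we have
$$y=(x,z)\in\mathbb C^n\times\mathbb R^k,\qquad d=2n+k,$$
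with field strength $B_j>0$ in the $x_j$-plane. Put $E_0=\frac12\sum_jB_j$ and
$$K:=H(A,0)-E_0=K_\perp-\tfrac12\Delta_z,$$
and write $K[\psi]$ for the quadratic form. With suitable orientations, $\ker K_\perp$ consists of the square-integrable functions
$$F(x)\,e^{-w(x)/2},\qquad F\text{ entire},\qquad w(x):=\tfrac12\sum_jB_j|x_j|^2 .$$
If $P$ is the projection onto this space, then $K_\perp\ge b(1-P)$ with $b=\min_jB_j$.

Below, $c$ and $C$ are positive constants which may depend on fixed parameters, but not on $E$, on wave functions or on the impurity positions.

For trial states we fix a smooth $\chi:\mathbb C^n\to[0,1]$ which is supported in the unit ball and equals one near the origin. Let $\varphi_r$ be the normalized multiple of $\chi(x/r)e^{-w(x)/2}$. The IMS localization formula gives
$$K_\perp[\varphi_r]\le Ce^{-cr^2}\qquad(r\ge1).\tag{1.1}$$

### 1.2. The integrated density of states and basic questions

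At its continuity points, the left-continuous function $N$ is the almost-sure limit of the Dirichlet eigenvalue-counting functions per volume [LMW02, Thm. 2.1]. Let $e(\Lambda)$ be the lowest Dirichlet eigenvalue of $K+V$ on an open cube $\Lambda$. We use the following standard bounds, which also hold at zero field.

**Lemma 1.1.** *If $\Lambda$ has side $s\ge1$, then*
$$|\Lambda|^{-1}\,\mathbb P\{e(\Lambda)<E\}\le N(E_0+E)\le C\,\mathbb P\{e(\Lambda)<E+Cs^{-2}\},$$
*with $C$ independent of $s$. The first bound holds for all $E$, the second for $E\le1$.*

*Proof.* The first bound follows by tiling a large cube with translates of $\Lambda$ and Dirichlet bracketing.

For the second, take a partition of unity $\sum_j\chi_j^2=1$ subordinate to the translates $\Lambda_j$ of $\Lambda$ by $(s/2)\mathbb Z^d$, with $\sum_j|\nabla\chi_j|^2\le Cs^{-2}$. By the IMS formula and the min-max principle, the number of eigenvalues below $E$ on a large cube is at most the total number below $E+Cs^{-2}$ on those $\Lambda_j$ which meet it. The contribution of $\Lambda_j$ is at most $C|\Lambda|$, by the diamagnetic heat-kernel bound, and vanishes unless $e(\Lambda_j)<E+Cs^{-2}$. Now take expectations.

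Left-continuity extends both bounds to the discontinuity points of $N$. ∎

The leading behaviour of $\log N(E_0+E)$ as $E\downarrow0$ was found for zero field in [DV75, Pas77], and for $d=2$ with a field in [BHKL95, Erd98, HLW99, Erd01]. For $d=3$ with a field it is known for algebraic decay with $3<\alpha<5$ [HKW03] and for stretched-Gaussian decay [War01].

For faster decay, Leschke and Warzel conjectured the formula in the abstract [LW04, Eq. (14)], together with a variant for Gaussian decay. As they report, [War01] contains the matching lower bound for short range, but its upper bound misses the factor $|\log E|$. To our knowledge even the order of $\log N$ has remained open since then. Section 2 settles both conjectures, and Section 3 treats the remaining algebraic decays.

## 2. Results in case of Gaussian or faster decay

### 2.1. Lifshits tails

Let $\kappa_k$ be the lowest Dirichlet eigenvalue of $-\Delta$ on a ball of unit volume in $\mathbb R^k$. For $\mu\ge0$ define
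$$T:=|\log E|,\qquad a_\mu:=\frac{\pi^n}{n!}\prod_{j=1}^n\Big(\frac2{B_j}+\mu^2\Big),\qquad v_\mu(E):=a_\mu T^n\Big(\frac{\kappa_k}{2E}\Big)^{k/2}.$$
The last factor is read as one if $k=0$.

**Theorem 2.1.** *Let $d\ge3$ and $n\ge1$. Suppose that*
$$\lim_{|y|\to\infty}|y|^{-2}\log U(y)=-\lambda^{-2}$$
*for some $\lambda\in[0,\infty[$, where $\lambda=0$ means super-Gaussian decay and includes compact support. Then*
$$\log N(E_0+E)\sim-\varrho\,v_\lambda(E)\qquad(E\downarrow0).$$
*In particular, for $d=3$,*
$$\log N\Big(\frac B2+E\Big)\sim-\pi^2\varrho\Big(\frac2B+\lambda^2\Big)\frac{|\log E|}{\sqrt{2E}}.$$

**Remarks 2.2.**

(i) For $d=2$ the same formula is due to Erdős [Erd98, Erd01], see also [HLW99]. It therefore holds for every non-zero constant field in every dimension.

(ii) Our upper bound with $\lambda=0$ needs no decay assumption. Thus $\log N(E_0+E)\le-(\varrho-o(1))v_0(E)$ for every $U$ of Section 1.1.

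(iii) The proof coarse-grains the impurities, in the tradition of [Szn98, Erd98], on cells of side
$$\ell:=\lceil T^{2/5}\rceil .$$
Since $\ell^2=o(T)$, smallness of a low-energy state spreads across a cell at a cost of only $E^{-o(1)}$. Since $T=o(\ell^d)$ for $d\ge3$, the entropy of choosing cells is negligible.

(iv) The use of Remez' inequality to propagate smallness is familiar from [Kov01]. The idea of trading a Gaussian tail for a weaker field appears in [Erd01]. The sharp transverse constant comes from the inequality of Nicola and Tilli [NT22].

### 2.2. The volume needed by a low-energy state

The multi-dimensional theorem of [NT22, Sec. 4] states the following. Among entire functions $F\neq0$ and sets $D\subset\mathbb C^n$ of given finite volume, the fraction of the finite integral $\int|F|^2e^{-\pi|x|^2}dx$ carried by $D$ is largest for $F=1$ and a centred ball. For a ball of volume $s^n/n!$ the remaining fraction is $e^{-s}\sum_{j<n}s^j/j!\ge e^{-s}$. Hence
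$$\int_{D^c}|F|^2e^{-\pi|x|^2}dx\ \ge\ e^{-(n!\,|D|)^{1/n}}\int|F|^2e^{-\pi|x|^2}dx.\tag{2.1}$$

Let $G_\mu(x)=(\pi\mu^2)^{-n}e^{-|x|^2/\mu^2}$, and let $G_0$ be the Dirac measure. Convolution with $G_\mu$ always acts on $x$ only.

**Lemma 2.3.** *For $\varphi\in\ker K_\perp$, measurable $D\subset\mathbb C^n$ and $\mu\ge0$,*
$$\int_{D^c}G_\mu*|\varphi|^2\ \ge\ e^{-(|D|/a_\mu)^{1/n}}\,\|\varphi\|^2.$$

*Proof.* For $\mu=0$, rescale each $x_j$ in (2.1). For $\mu>0$, write $\varphi=Fe^{-w/2}$, $s_j=2/B_j$ and $\theta_j=s_j/(s_j+\mu^2)$. Completing the square gives
$$(G_\mu*|\varphi|^2)(x)=\int\frac{d\xi}{(\pi\mu^2)^n}\,e^{-\sum_j(\mu^{-2}+s_j^{-1})|\xi_j|^2}\,\big|F\big((\theta_jx_j+\xi_j)_j\big)\big|^2\,e^{-\sum_j|x_j|^2/(s_j+\mu^2)}.$$
For almost every $\xi$, apply the case $\mu=0$ with field strengths $2/(s_j+\mu^2)$. Then integrate over $\xi$ and use $\int G_\mu*|\varphi|^2=\|\varphi\|^2$. ∎

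**Proposition 2.4.** *Fix $\mu\ge0$ and $0<\varepsilon<1/2$, and let $E$ be small. Suppose that a normalized $\psi$ and a measurable $\Omega\subset\mathbb R^d$ satisfy*
$$K[\psi]\le E,\qquad\int_{\Omega^c}G_\mu*|\psi|^2\le E^{1-\varepsilon}.\tag{2.2}$$
*Then $|\Omega|\ge(1-2\varepsilon)^{n+1}v_\mu(E)$.*

*Proof.* Put $\varphi=P\psi$. Then $\|\psi-\varphi\|^2\le E/b$ and $\|\nabla_z\varphi\|^2\le2E$. Moreover,
$$\int_{\Omega^c}G_\mu*|\varphi|^2\le2E^{1-\varepsilon}+2E/b\le3E^{1-\varepsilon}.$$
If $k=0$, Lemma 2.3 finishes the proof.

Let $k\ge1$. The function $f(z)=\|\varphi(\cdot,z)\|$ lies in $H^1(\mathbb R^k)$, with $\|\nabla f\|^2\le2E$ and $\|f\|^2\ge1-E/b$. Denote the slices of $\Omega$ by $\Omega_z$ and set
$$Z=\{z:\ |\Omega_z|\ge a_\mu(1-2\varepsilon)^nT^n\}.$$
For $z\notin Z$, Lemma 2.3 bounds the integral over $\Omega_z^c$ from below by $E^{1-2\varepsilon}f(z)^2$. Therefore
$$\int_{Z^c}f^2\le\eta:=3E^\varepsilon.$$

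Put $\omega=(\kappa_k/2E)^{k/2}$. We claim that $|Z|\ge(1-o(1))\omega$, and may assume $|Z|\le\omega$. Let $h=(f-s)_+$ with $s=(\sqrt\eta/\omega)^{1/2}$. Then
$$|\{h\ne0\}|\le|Z|+\sqrt\eta\,\omega,\qquad\|f-h\|^2\le s^2|Z|+\eta\le\sqrt\eta+\eta .$$
The Faber–Krahn inequality $\|\nabla h\|^2\ge\kappa_k|\{h\neq0\}|^{-2/k}\|h\|^2$ and $\|\nabla h\|^2\le2E$ give
$$|\{h\ne0\}|\ge\omega\|h\|^k=(1-o(1))\,\omega.$$
This proves the claim. Finally, $|\Omega|\ge a_\mu(1-2\varepsilon)^nT^n|Z|$. ∎

### 2.3. Propagation of smallness

Let $\Pi=P\,\mathbf 1(-\Delta_z\le1)$, with $\Pi=P$ if $k=0$. Then $K\ge c(1-\Pi)$.

We use the Remez inequality of Brudnyi and Ganzburg [BG73]. For a real polynomial $q$, a convex body $Q\subset\mathbb R^d$ and a subset $S\subset Q$ of positive measure, it reads
$$\sup_Q|q|\le\big(4d\,|Q|/|S|\big)^{\deg q}\,\sup_S|q|.\tag{2.3}$$

**Lemma 2.5.** *Fix $\theta,\varepsilon\in\,]0,1[$ and let $E$ be small. For every $\varphi=\Pi\varphi$ with $\|\varphi\|\le1$, every cube $Q$ of side $\ell$ and every measurable $S\subset Q$ with $|S|\ge\theta|Q|$,*
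$$\int_Q|\varphi|^2\le E^{-\varepsilon}\int_S|\varphi|^2+E^{d+1}|Q|.$$

*Proof.* By a magnetic translation we may centre $Q$ at the origin. The reproducing kernel of $\Pi$ and the Cauchy–Schwarz inequality show that $F=e^{w/2}\varphi$ extends to an entire function on $\mathbb C^n\times\mathbb C^k$ with
$$|F(x,z)|\le Ce^{w(x)/2+|\operatorname{Im}z|}.$$
Thus $|F|\le e^{CT}$ on the complex ball of radius $\sqrt T$.

Let $F_m$ be the Taylor polynomial of $F$ of degree $m=\lceil T/\sqrt{\log T}\,\rceil$. Cauchy's estimates for $\zeta\mapsto F(\zeta y)$, $y\in Q$, give
$$\tau:=\sup_Q|F-F_m|\le e^{CT}\big(CT^{-1/10}\big)^m\le e^{-cT\sqrt{\log T}}.$$

On $\mathbb R^d$, the function $q=|F_m|^2$ is a real polynomial of degree at most $2m$. On at least half of $S$ it is at most twice its mean over $S$. Applying (2.3) to that subset gives
$$\int_Qq\le\frac2\theta\Big(\frac{8d}\theta\Big)^{2m}\int_Sq .$$
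Since $0\le w\le C\ell^2$ on $Q$, it follows that
$$\int_Q|\varphi|^2\le e^{C(m+\ell^2)}\Big(\int_S|\varphi|^2+\tau^2|Q|\Big).$$
This suffices, because $m+\ell^2=o(T)$ and $\tau$ is smaller than any power of $E$. ∎

### 2.4. The upper bound in Theorem 2.1

Let $\Lambda$ be the centred cube of side $1/E$. By *cells* we mean those cubes $\ell(j+[0,1[^d)$, $j\in\mathbb Z^d$, which meet $2\Lambda$. Their number and their total volume are at most $CE^{-d}$.

Fix a small $\delta>0$. Call a cell *vacant* if fewer than $\delta\ell^d$ of its unit lattice cubes contain an impurity, and *occupied* otherwise. Let $\Omega$ be the union of the vacant cells and $\Omega'$ the union of the occupied ones.

**Lemma 2.6.** *Fix $0<\varepsilon<1/2$, and let either $\mu=0$ or $0<\mu<\lambda$. If $E$ is small and $e(\Lambda)<E$, then a normalized Dirichlet ground state $\psi$ on $\Lambda$ satisfies (2.2).*

*Proof.* Both $K[\psi]$ and $\int V|\psi|^2$ are less than $E$.

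*Case $\mu=0$.* Translating $U$ does not change the law of $V$. So we may assume $U\ge u_0>0$ on a set $S_0\subset[0,1[^d$ of positive measure. Then $V\ge u_0$ on $O=\bigcup_p(p+S_0)$.

In an occupied cell $Q$, choose one impurity from each non-empty unit cube $j+[0,1[^d$ with $j+[0,2[^d\subset Q$. For large $\ell$ this selects at least $\delta\ell^d/2$ impurities. The corresponding sets $p+S_0$ lie in $Q$ and overlap at most $2^d$-fold. Hence
$$|O\cap Q|\ge2^{-d-1}\delta\,|S_0|\,|Q|.$$

The function $\varphi=\Pi\psi$ satisfies $\|\psi-\varphi\|^2\le CE$, and therefore $\int_O|\varphi|^2\le CE$. Apply Lemma 2.5 with $\varepsilon/2$ and $S=O\cap Q$, and sum over the occupied cells. This yields
$$\int_{\Omega^c}|\psi|^2=\int_{\Omega'}|\psi|^2\le2\int_{\Omega'}|\varphi|^2+CE\le CE^{1-\varepsilon/2}\le E^{1-\varepsilon}.$$

*Case $0<\mu<\lambda$.* Choose $\mu<\lambda_2<\lambda_1<\lambda$, and $r_0$ such that $U(y)\ge e^{-|y|^2/\lambda_1^2}$ for $|y|\ge r_0$. Let $y\in\mathbb R^d$ and $y'\in\Omega'$. A ball of radius $r_0$ meets a bounded number of unit cubes. So for large $\ell$ the cell of $y'$ contains an impurity at distance at least $r_0$ from $y$. Consequently
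$$V(y)\ge e^{-(|y-y'|+\sqrt d\,\ell)^2/\lambda_1^2}\ge e^{-C\ell^2}e^{-|y-y'|^2/\lambda_2^2}.$$
Since $\int G_\mu(x)e^{|x|^2/\lambda_2^2}dx<\infty$, this implies
$$\int\mathbf 1_{\Omega'}(x',z)\,G_\mu(x-x')\,dx'\le Ce^{C\ell^2}\,V(x,z).$$
Integration against $|\psi|^2$ gives $\int_{\Omega'}G_\mu*|\psi|^2\le Ce^{C\ell^2}E=E^{1-o(1)}$. The mass of $G_\mu*|\psi|^2$ outside $2\Lambda$ is at most $\int_{|x|\ge1/(2E)}G_\mu\le E$. ∎

It remains to estimate the probability that $\Omega$ is large. Let $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. In a vacant cell there are at most $e^{h(\delta)\ell^d}$ choices for the set of non-empty unit cubes, and the remaining volume, at least $(1-\delta)\ell^d$, is empty. So a cell is vacant with probability at most $e^{-\varrho_\delta\ell^d}$, where
$$\varrho_\delta=(1-\delta)\varrho-h(\delta)>0$$
for small $\delta$. Different cells are independent, and $T=o(\ell^d)$. Hence, uniformly in $v>0$,
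$$\mathbb P\{|\Omega|\ge v\}\le\big(CE^{-d}e^{-\varrho_\delta\ell^d}\big)^{\lceil v/\ell^d\rceil}\le e^{-(\varrho_\delta-o(1))v}.$$

Combining this with Lemma 1.1, Lemma 2.6 and Proposition 2.4, we obtain
$$N(E_0+E-CE^2)\le C\exp\big[-(\varrho_\delta-o(1))(1-2\varepsilon)^{n+1}v_\mu(E)\big].$$
Note that $v_\mu(E-CE^2)\sim v_\mu(E)$. Let $E\downarrow0$, then $\varepsilon,\delta\downarrow0$ and, if $\lambda>0$, $\mu\uparrow\lambda$. The result is
$$\limsup_{E\downarrow0}\frac{\log N(E_0+E)}{v_\lambda(E)}\le-\varrho .$$

### 2.5. The lower bound in Theorem 2.1

We follow the empty-cylinder picture of [War01, LW04]. Fix $0<\varepsilon<1$ and $\mu>\lambda$. Let $Z\subset\mathbb R^k$ be the centred ball whose normalized Dirichlet ground state $f$ has $\frac12\|\nabla f\|^2=(1-\varepsilon)E$. Put
$$\psi=\varphi_{1/E}\otimes f,\qquad q(x)=\sum_j\frac{|x_j|^2}{2/B_j+\mu^2},\qquad\Omega_0=\{q\le(1+\varepsilon)T\}\times(1+\varepsilon)Z .$$
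If $k=0$, omit $f$ and $Z$. By (1.1), $K[\psi]=(1-\varepsilon)E+o(E)$. Also,
$$|\Omega_0|=(1+\varepsilon)^{n+k}(1-\varepsilon)^{-k/2}\,v_\mu(E).$$

Given that $\Omega_0$ contains no impurity, the mean of $\int V|\psi|^2$ is
$$\varrho\iint|\psi(y)|^2\,U(y')\,\mathbf 1\{y-y'\notin\Omega_0\}\,dy\,dy'.\tag{2.4}$$
We show that this is $o(E)$. By Cauchy–Schwarz, $q(x-x')\le w(x)+|x'|^2/\mu^2$. Choose $s$ with $(1+\varepsilon)^{-1}<s<1$. Then
$$\mathbf 1\{q(x-x')>(1+\varepsilon)T\}\le E^{s(1+\varepsilon)}\,e^{sw(x)}\,e^{|x'|^2/\mu^2}.$$
The last two factors have bounded integrals against $|\psi|^2$ and $U$, so this event contributes $o(E)$ to (2.4). Next, $z\in Z$ and $z-z'\notin(1+\varepsilon)Z$ force $|z'|\ge cE^{-1/2}$. By the decay of $U$, this event also contributes $o(E)$.

By Markov's inequality, $\psi$ has total energy below $E$ with conditional probability tending to one. It is supported in a cube of side $3/E$, so Lemma 1.1 gives
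$$N(E_0+E)\ge cE^de^{-\varrho|\Omega_0|}.$$
For $d\ge3$ we have $k\ge1$ or $n\ge2$, hence $T=o(v_\mu(E))$. Letting $E\downarrow0$, $\varepsilon\downarrow0$ and $\mu\downarrow\lambda$ completes the proof of Theorem 2.1. ∎

## 3. Results in case of algebraic decay

### 3.1. Lifshits tails

In this section we assume
$$\lim_{|y|\to\infty}|y|^\alpha U(y)=g\in\,]0,\infty[,\qquad\alpha\ge d+2.\tag{3.1}$$
For a function $W\ge0$ on $\mathbb R^d$, $r\in[0,1]$ and real $f\in H^1(\mathbb R^k)$, define
$$\mathcal J_{W,r}(f)=\tfrac12\|\nabla f\|^2+\varrho\int dx\,dz\,\Big[1-\exp\Big(-\int dz'\,W(x,z')f(z+rz')^2\Big)\Big].$$
Put $W_*(y)=g|y|^{-\alpha}$. Let $\iota=1$ if $\alpha=d+2$, and $\iota=0$ otherwise. Let $J$ be the infimum of $\mathcal J_{W_*,\iota}$ over normalized $f$ of compact support.

If $\iota=0$, the integrals over $z'$ and $x$ are elementary and give
$$\mathcal J_{W_*,0}(f)=\tfrac12\|\nabla f\|^2+\beta\int|f|^{2\gamma},\tag{3.2}$$
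where
$$\gamma=\frac{2n}{\alpha-k}<1,\qquad\beta=\varrho\,\frac{\pi^n}{n!}\,\Gamma(1-\gamma)\bigg[g\,\pi^{k/2}\,\frac{\Gamma((\alpha-k)/2)}{\Gamma(\alpha/2)}\bigg]^\gamma.$$

**Theorem 3.1.** *Let $n,k\ge1$ and assume (3.1). Then $0<J<\infty$ and, as $E\downarrow0$,*
$$\log N(E_0+E)\sim-\mathcal C\,E^{-\sigma},\qquad\sigma=\frac k2+\frac{2n}{\alpha-d},\qquad\mathcal C=\sigma^\sigma\Big(\frac J{1+\sigma}\Big)^{1+\sigma}.$$
*If $k=1$ and $\alpha>d+2$, in particular if $d=3$ and $\alpha>5$, then*
$$\mathcal C=2\sqrt2\;\beta^{1/(1-\gamma)}\int_0^1\sqrt{s^{2\gamma}-s^2}\;ds.\tag{3.3}$$

**Remark 3.2.** This tail depends on the rank of the field but not on its strength. Its mixed quantum/classical character was anticipated in [LW04], and exponents of this additive type were established for anisotropic zero-field models in [KW05]. The point of Theorem 3.1 is the full asymptotics, including the constant. For $\alpha=d+2$ it is a magnetic counterpart of Ôkura's zero-field variational formula [Oku81].

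### 3.2. Proof of Theorem 3.1

**Step 1: preliminaries.** Suppose $f$ is normalized and supported in $\{|z|\le M\}$. For $0<\delta\le1$ put
$$X_\delta=\{|x|\le\delta,\ |z|\le M+1\},\qquad W_\delta=W_*\mathbf 1\{|y|\ge\delta\}\in L^1.$$
For $(x,z)\notin X_\delta$, only points with $|(x,z')|\ge\delta$ contribute to the inner integral in $\mathcal J_{W_*,\iota}(f)$. Its second term is therefore at most $\varrho|X_\delta|+\varrho\|W_\delta\|_1$, and $J<\infty$.

If $\iota=1$, Jensen's inequality gives $J\ge\varrho\int(1-e^{-W_*})>0$. If $\iota=0$, take normalized $f_j$ with $\|\nabla f_j\|\to0$. The Gagliardo–Nirenberg inequality gives $\|f_j\|_q\to0$ for some $q>2$, and Hölder's inequality then forces $\int|f_j|^{2\gamma}\to\infty$. So again $J>0$.

For $W\in L^1$, the second term of $\mathcal J_{W,r}(f)$ is continuous in $f\in L^2$. It is also continuous in $r$, by continuity of translations in $L^1$.

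We use the scales $L=E^{-1/2}$, $R=E^{-1/(\alpha-d)}$ and $t=E^{-1-\sigma}$. They satisfy
$$R^{2n}L^k=E^{-\sigma},\qquad t\,R^{k-\alpha}L^{-k}=1,\qquad 1\ge R/L\to\iota.\tag{3.4}$$
We also use the Laplace functional $\mathbb E\,e^{-\sum_pu(p)}=\exp[-\varrho\int(1-e^{-u})]$ for $u\ge0$.

**Step 2: the upper bound.** Fix $s,\varepsilon>0$. Fix a continuous $W$ with compact support in $\mathbb R^d\setminus\{0\}$ and $0\le W\le(1-\eta)W_*$ for some $\eta>0$. Set
$$V_W(y)=R^{-\alpha}\sum_pW\big((y-p)/R\big).$$
For small $E$, (3.1) gives $V(y')\ge V_W(y)$ whenever $|y-y'|\le\sqrt d$.

Let $\Lambda$ have side $1/E$, and suppose $e(\Lambda)<(s+\varepsilon)E$. Since $K\ge-\frac12\Delta_z$, some slice operator $-\frac12\Delta_z+V(x,\cdot)$ has a trial state of energy below $(s+\varepsilon)E$. This remains true for $V_W(m,\cdot)$, where $m\in\mathbb Z^{2n}$ is nearest to $x$. IMS localization in $z$ to cubes of side $ML$ costs at most $\varepsilon E$ if $M=M(\varepsilon)$ is large. There are at most $CE^{-d}$ choices of $m$ and of the cube. Lemma 1.1, stationarity and scaling therefore give
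$$N(E_0+sE)\le CE^{-d}\,\mathbb P(\mathcal A).$$
Here $\mathcal A$ is the event that some normalized real $f\in H^1_0(Q)$, $Q=\,]0,M[^k$, satisfies
$$\tfrac12\|\nabla f\|^2+\int Yf^2<s+2\varepsilon,\qquad Y(\zeta):=E^{-1}V_W(0,L\zeta).$$

Only polynomially many (in $1/E$) lattice cubes of side $R$ influence $Y$ on $Q$. Each contains at most $2\varrho R^d$ impurities, except with probability at most $e^{-cR^d}$. Since $R^{d-\alpha}=E$, there is a constant $C_W$ such that the event $\mathcal B=\{\sup_QY\le C_W\}$ has probability tending to one.

Both $\mathcal A$ and $\mathcal B$ are preserved when impurities are removed. By the Harris–FKG inequality [LP17, Ch. 20], two such events are non-negatively correlated. Hence $\mathbb P(\mathcal A)\le2\,\mathbb P(\mathcal A\cap\mathcal B)$ for small $E$.

The set $\mathcal K$ of normalized real $f\in H_0^1(Q)$ with $\frac12\|\nabla f\|^2\le s+2\varepsilon$ is compact in $L^2$. Cover it by finitely many subsets of $L^2$-diameter at most $\varepsilon/(2C_W)$. In each subset choose an $f_i$ whose kinetic energy is within $\varepsilon$ of the infimum over that subset. These choices do not depend on $E$. On $\mathcal A\cap\mathcal B$, some $f_i$ satisfies
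$$\tfrac12\|\nabla f_i\|^2+\int Yf_i^2<s+4\varepsilon.\tag{3.5}$$

By (3.4), an impurity at $p=(-Rx,Lz)$ contributes $\int W(x,z')f_i(z+(R/L)z')^2dz'$ to $E^{-\sigma}\int Yf_i^2$, and $dp=E^{-\sigma}dx\,dz$. The exponential Chebyshev inequality thus bounds the probability of (3.5) by
$$\exp\big[E^{-\sigma}\big(s+4\varepsilon-\mathcal J_{W,R/L}(f_i)\big)\big].$$
It follows that
$$\limsup_{E\downarrow0}E^\sigma\log N(E_0+sE)\le s+4\varepsilon-\inf_{\mathcal K}\mathcal J_{W,\iota}.$$

Now let $W\uparrow W_*$ along a sequence. The functionals are lower semicontinuous on the compact set $\mathcal K$ and increase to $\mathcal J_{W_*,\iota}$. Their infima therefore converge to $\inf_{\mathcal K}\mathcal J_{W_*,\iota}\ge J$. Letting $\varepsilon\downarrow0$ and choosing $s=\sigma J/(1+\sigma)$, we find
$$\limsup_{E\downarrow0}E^\sigma\log N(E_0+E)\le s^\sigma(s-J)=-\mathcal C.\tag{3.6}$$

**Step 3: the lower bound.** Let $\widetilde N(t)=t\int_0^\infty e^{-tu}N(E_0+u)\,du$. For a normalized trial state $\psi$ supported in $\Lambda$, Lemma 1.1 gives
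$$\widetilde N(t)\ge\frac{\mathbb E\,e^{-te(\Lambda)}}{|\Lambda|}\ge\frac1{|\Lambda|}\exp\Big[-tK[\psi]-\varrho\int\big(1-e^{-tu_\psi(p)}\big)dp\Big],$$
where $u_\psi(p)=\int U(y-p)|\psi(y)|^2dy$.

Take $f$ as in Step 1 and $\psi(x,z)=\varphi_{\sqrt R}(x)\,L^{-k/2}f(z/L)$. By (1.1),
$$tK[\psi]=E^{-\sigma}\big(\tfrac12\|\nabla f\|^2+o(1)\big).$$
Let $p=(-Rx,Lz)$ with $(x,z)\notin X_\delta$, and let $y=(x',L\zeta)\in\operatorname{supp}\psi$. Then
$$y-p=R\,(x,z')+(x',0),\qquad z'=L(\zeta-z)/R,$$
with $|(x,z')|\ge\delta$ and $|x'|\le\sqrt R$. For small $E$, (3.1) and (3.4) therefore yield
$$tu_\psi(p)\le(1+\delta)\int W_\delta(x,z')f\big(z+(R/L)z'\big)^2dz'.$$
Since $\log|\Lambda|=O(T)$, we obtain
$$-E^\sigma\log\widetilde N(t)\le(1+\delta)\,\mathcal J_{W_\delta,R/L}(f)+\varrho|X_\delta|+o(1).$$
Let $E\downarrow0$, use $W_\delta\le W_*$, let $\delta\downarrow0$ and optimize over $f$. With $\nu=\sigma/(1+\sigma)$ this gives
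$$\liminf_{t\to\infty}t^{-\nu}\log\widetilde N(t)\ge-J.$$

Conversely, $N$ grows at most polynomially. So (3.6) and Laplace's method give
$$\limsup_{t\to\infty}t^{-\nu}\log\widetilde N(t)\le-\min_{s>0}\,(s+\mathcal Cs^{-\sigma})=-J.$$
Thus $\log\widetilde N(t)\sim-Jt^\nu$. By de Bruijn's Tauberian theorem [BGT89, Thm. 4.12.9], this is equivalent to $\log N(E_0+E)\sim-\mathcal CE^{-\sigma}$.

**Step 4: the constant for $k=1$ and $\iota=0$.** The minimization of (3.2) is a case of Sz.-Nagy's inequality [SzN41]; we include the short argument. Put $M=\max|f|$ and
$$h(s)=\beta(s^{2\gamma}-M^{2\gamma-2}s^2)\ge0\qquad(0\le s\le M).$$
Let $I$ be the integral in (3.3). Since $\frac12f'^2+h(|f|)\ge\sqrt{2h(|f|)}\,|f'|$,
$$\mathcal J_{W_*,0}(f)\ge\beta M^{2\gamma-2}+2\int_0^M\!\sqrt{2h(s)}\,ds=\beta M^{2\gamma-2}+2\sqrt{2\beta}\,I\,M^{1+\gamma}=:j(M).$$
The equation $f'^2=2h(f)$ is solved by
$$f_M(z)=M\cos^{1/(1-\gamma)}\big((1-\gamma)\sqrt{2\beta}\,M^{\gamma-1}z\big),$$
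extended by zero beyond the first zeros of the cosine. Its squared norm is $2\int_0^Ms^2(2h)^{-1/2}ds$, so differentiation under the integral gives
$$j'(M)=\beta(2\gamma-2)M^{2\gamma-3}\big(1-\|f_M\|^2\big).$$
At the minimum of $j$, the function $f_M$ is therefore normalized and attains the bound. Hence
$$J=\min j=\Big(\frac\beta\nu\Big)^\nu\Big(\frac{2\sqrt{2\beta}\,I}{1-\nu}\Big)^{1-\nu}.$$
This gives $\mathcal C=2\sqrt2\,I\beta^{\sigma+1/2}$, which is (3.3) because $\sigma+\frac12=1/(1-\gamma)$. ∎

### 3.3. The borderline decay without a field

For zero field and $\alpha=d+2$, Conjecture 4.3 of [LMW02] can be written as
$$-\lim_{E\downarrow0}E^{d/2}\log N(E)=\varrho\Big[(\kappa_d/2)^{\frac d{d+2}}+c_d'\,(\varrho g)^{\frac d{d+2}}\Big]^{\frac{d+2}2},\tag{3.7}$$
with an explicit $c_d'>0$ depending only on $d$. This is the case treated variationally in [Oku81]. One trial state is enough to rule out the closed form (3.7).

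**Proposition 3.3.** *For zero field and (3.1) with $\alpha=d+2$,*
$$\limsup_{E\downarrow0}\big(-E^{d/2}\log N(E)\big)\le\varrho\,(\kappa_d/2+c_d\,\varrho g)^{d/2},$$
*where $c_d$ depends only on $d$. Hence (3.7) is false in every dimension when $\varrho g$ is small.*

*Proof.* Let $f$ be the normalized Dirichlet ground state of the centred ball $Z$ of unit volume. Since $f$ is Lipschitz and vanishes on $\partial Z$,
$$m(y'):=\int f(y)^2\,\mathbf 1\{y-y'\notin Z\}\,dy\le C_d\min\{1,|y'|^3\}.$$
Given that $sZ$ contains no impurity, the state $s^{-d/2}f(\cdot/s)$ has mean potential energy $\varrho\int U(y)m(y/s)\,dy$. By (3.1),
$$\lim_{s\to\infty}s^2\!\int U(y)\min\{1,|y/s|^3\}\,dy=g\int|y|^{-d-2}\min\{1,|y|^3\}\,dy<\infty.$$
Markov's inequality and Lemma 1.1 now give, for a suitable $c_d$ and large $s$,
$$N\big((\kappa_d/2+c_d\varrho g)s^{-2}\big)\ge c\,s^{-d}e^{-\varrho s^d}.$$
This proves the bound. Its relative excess over $\varrho(\kappa_d/2)^{d/2}$ is $O(\varrho g)$, whereas that of (3.7) is of the larger order $(\varrho g)^{d/(d+2)}$. ∎

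## 4. Some open problems

Together with [War01, HKW03], Theorems 2.1 and 3.1 give the three-dimensional magnetic tail for compact support and for isotropic super-Gaussian, Gaussian, stretched-Gaussian and integrable algebraic decay.

Our estimates do not identify the next term in Theorem 2.1. Nor do they show that a typical low-energy state lives in a region close to a cylinder. It also remains open whether the optimal-fluctuation formula [LMW02, Eq. (1.9)] holds for repulsive impurities without any regularity assumption on their decay.

## References

- [BG73] Yu. Brudnyi, M. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR Izv. 7 (1973), 345–356.
- [BGT89] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular variation*, Cambridge University Press, 1989.
- [BHKL95] K. Broderix, D. Hundertmark, W. Kirsch, H. Leschke, *The fate of Lifshits tails in magnetic fields*, J. Stat. Phys. 80 (1995), 1–22.
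- [DV75] M. D. Donsker, S. R. S. Varadhan, *Asymptotics for the Wiener sausage*, Comm. Pure Appl. Math. 28 (1975), 525–565.
- [Erd98] L. Erdős, *Lifschitz tail in a magnetic field: the nonclassical regime*, Probab. Theory Relat. Fields 112 (1998), 321–371.
- [Erd01] L. Erdős, *Lifschitz tail in a magnetic field: coexistence of classical and quantum behavior in the borderline case*, Probab. Theory Relat. Fields 121 (2001), 219–236.
- [HKW03] D. Hundertmark, W. Kirsch, S. Warzel, *Classical magnetic Lifshits tails in three space dimensions: impurity potentials with slow anisotropic decay*, arXiv:math-ph/0212078.
- [HLW99] T. Hupfer, H. Leschke, S. Warzel, *Poissonian obstacles with Gaussian walls discriminate between classical and quantum Lifshits tailing in magnetic fields*, J. Stat. Phys. 97 (1999), 725–750.
- [Kov01] O. Kovrijkine, *Some results related to the Logvinenko–Sereda theorem*, Proc. Amer. Math. Soc. 129 (2001), 3037–3047.
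- [KW05] W. Kirsch, S. Warzel, *Lifshits tails caused by anisotropic decay: the emergence of a quantum-classical regime*, arXiv:math-ph/0310033.
- [LMW02] H. Leschke, P. Müller, S. Warzel, *A survey of rigorous results on random Schrödinger operators for amorphous solids*, arXiv:cond-mat/0210708.
- [LP17] G. Last, M. Penrose, *Lectures on the Poisson process*, Cambridge University Press, 2017.
- [LW04] H. Leschke, S. Warzel, *Quantum-classical transitions in Lifshits tails with magnetic fields*, Phys. Rev. Lett. 92 (2004), 086402; arXiv:cond-mat/0310389.
- [NT22] F. Nicola, P. Tilli, *The Faber–Krahn inequality for the short-time Fourier transform*, Invent. Math. 230 (2022), 1–30; arXiv:2106.03423.
- [Oku81] H. Ôkura, *An asymptotic property of a certain Brownian motion expectation for large time*, Proc. Japan Acad. Ser. A 57 (1981), 155–159.
- [Pas77] L. A. Pastur, *Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schrödinger equations with random potential*, Theor. Math. Phys. 32 (1977), 615–620.
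- [SzN41] B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941), 64–74.
- [Szn98] A.-S. Sznitman, *Brownian motion, obstacles and random media*, Springer, 1998.
- [War01] S. Warzel, *On Lifshits tails in magnetic fields*, PhD thesis, Logos, Berlin, 2001. Its results are quoted here as reported in [LMW02, LW04].
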